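# A short proof of Zhang's Weitzenböck estimates under nonnegative sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** For algebraic curvature tensors with nonnegative sectional curvature, S. Zhang bounded the Weitzenböck operator on $p$-forms from below by an explicit multiple of the scalar curvature, and classified equality in even dimension and degree. We give a short, self-contained proof of the whole theorem, with better constants for three-forms in dimensions seven and eight. The proof uses one integral over the sphere, a three-plane on which a three-form is maximal, and the action of reflections on an extremal form.

## 1. Statement and previous work

Let $V$ be a Euclidean space of dimension $n\ge4$, identified with its dual, with orthonormal basis $e_i$. Write $\varepsilon_v=v\wedge{}$, and let $\iota_v$ be its adjoint. For an algebraic curvature tensor $E$, put
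$$K(x,y)=E(x,y,x,y),\qquad \mathrm{Ric}_{ab}=\sum_kE_{akbk},\qquad S=\operatorname{tr}\mathrm{Ric},$$
and define $\mathcal R$ by $\langle\mathcal R(x\wedge y),z\wedge w\rangle=E(x,y,z,w)$. A symmetric endomorphism $B$ of $V$ and the operator $\mathcal R$ act on forms by
$$\widehat B=\sum_{a,b}B_{ab}\,\varepsilon_a\iota_b,\qquad \widehat{\mathcal R}=\sum_{i<j}\mathcal R(e_i\wedge e_j)\wedge\iota_j\iota_i .$$
The Weitzenböck operator on $\Lambda^pV$ is $q_p=\widehat{\mathrm{Ric}}-2\widehat{\mathcal R}$.

For an orthogonal complex structure $J$, let $\Omega_J(x,y)=\langle Jx,y\rangle$ and
$$E_J(x,y,z,w)=\Omega_J(x,z)\Omega_J(y,w)-\Omega_J(x,w)\Omega_J(y,z)+2\Omega_J(x,y)\Omega_J(z,w).$$
This is the curvature tensor with $K(x,y)=3\langle Jx,y\rangle^2$.

Throughout, $c=n-p$. For $2\le p\le n-2$, define the positive numbers
$$\kappa_{n,p}=\begin{cases}\dfrac c3,& c\text{ even},\\[6pt] \dfrac{19n-82}{21n-78},& c=3,\ p\ge3,\\[8pt] \dfrac c3-\dfrac{n+2}{3((p-1)(c+3)+1)},&\text{otherwise},\end{cases}\qquad C_{n,p}=\frac{\kappa_{n,p}\,\kappa_{n,n-p}}{\kappa_{n,p}+\kappa_{n,n-p}}.$$
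Set $C_{n,p}=0$ for $p=0,1,n-1,n$.

**Theorem.** *Let $E$ have nonnegative sectional curvature.*

**(a)** *For $0\le p\le n$, we have $q_p\ge-C_{n,p}S$.*

**(b)** *If $n=7$ and $p=3,4$, then $q_p\ge-\frac{1377}{3008}S$. If $n=8$ and $p=3,5$, then $q_p\ge-\frac{\sqrt2}{3}S$.*

**(c)** *If $n,p$ are even and $2\le p\le n-2$, the coefficient $C_{n,p}=p(n-p)/(3n)$ is sharp. For $E\neq0$, equality holds on a unit form $\omega$ exactly when*
$$E=tE_J,\qquad \omega=\pm\frac{\Omega_J^{p/2}}{(p/2)!\sqrt{\binom{n/2}{p/2}}}$$
*for some $t>0$ and some orthogonal complex structure $J$ on $V$.*

**(d)** *In degree three, the sharp coefficient is $0$ for $n=4$ and $1/3$ for $n=5,6$.*

### Previous results

Ge [G, §4] proved the sharp estimate for $p=2$ and treated equality for two-forms of full rank, using an inequality of Ni and Wilking [NW]. Li, Matinpour and Petersen [LMP, Theorem 1.4] and Zhang [Z, Proposition 5.3] independently obtained the coefficient $p(n-p)/(3n)$ in all degrees by averaging.

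Zhang's main theorem [Z, Theorem 1.1] consists of (a), (c), (d) and the seven-dimensional part of (b), with the larger constant $5168/11253$. To my knowledge, [Z] contains the only previous proof of that theorem.

### What is new

The averaging identities of Section 2 and the idea of induction over hyperplanes come from [Z]. Identity (4) is also equivalent to [LMP, Proposition 3.1]. We reprove these identities. The new arguments replace the remaining steps, which make up most of Zhang's proof.

| Step | Proof in [Z] | Proof here |
|---|---|---|
| Dimension six | Clifford modules, Takagi factorization, a Hodge phase, and estimates for fifteen sectional curvatures (§4) | A splitting into three planes and one four-vector inequality (Lemma 2) |
| Dimension seven | Spinor eigenbases, compact Lie algebras, and cut estimates on eight indices (§6) | The eigenvalue equation evaluated on one three-plane (Lemma 3) |
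| Induction | Two matrix recursions (§§3, 5) | One inequality preserved by averaging (Section 4) |
| Equality | Descent to degree two, analytic continuation, polynomial factorization, and a block decomposition of $q_p$ (§§7, 8) | A direct argument with reflections (Section 5) |

The constants in (b) are also new. In dimension seven, $1377/3008=0.4577\ldots$ replaces $5168/11253=0.4592\ldots$. In dimension eight, $\sqrt2/3=0.4714\ldots$ replaces $175/344=0.5087\ldots$. We do not claim that these are optimal. Zhang conjectures the value $4/9$ in both cases.

## 2. One integral over the sphere

From now on, $K\ge0$. For a $p$-form $\omega$, put
$$F=\langle\widehat{\mathrm{Ric}}\,\omega,\omega\rangle=\sum\mathrm{Ric}_{ab}\langle\iota_a\omega,\iota_b\omega\rangle,\qquad U=\langle\widehat{\mathcal R}\omega,\omega\rangle=\frac14\sum E_{ijkl}\langle\iota_j\iota_i\omega,\iota_l\iota_k\omega\rangle,$$
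$$Q=\langle q_p\omega,\omega\rangle=F-2U,\qquad D=3Q+cF=(c+3)F-6U.$$
Since $\sum_k\varepsilon_k\iota_k$ multiplies a form by its degree,
$$\sum_kF(\iota_k\omega)=(p-1)F,\qquad \sum_kU(\iota_k\omega)=(p-2)U.\tag{1}$$

We also use the standard duality relations
$$Q(*\omega)=Q,\qquad F(*\omega)=S|\omega|^2-F.\tag{2}$$
The first holds because $q_p=-\sum_{i<j,\,k<l}E_{ijkl}\rho_{ij}\rho_{kl}$, and the infinitesimal rotations $\rho_{ij}=\varepsilon_j\iota_i-\varepsilon_i\iota_j$ commute with $*$. The second follows by diagonalizing $\mathrm{Ric}$.

For $v\in V$, define the Jacobi operator by $\langle R_vx,y\rangle=E(v,x,v,y)$. Then $R_vv=0$ and $R_v\ge0$, so $\widehat{R_v}\ge0$. For a unit vector $v$, let primes denote quantities computed from the restriction of $E$ to $v^\perp$. A form $\alpha$ on $v^\perp$ satisfies
$$U'(\alpha)=U(\alpha),\qquad F'(\alpha)=F(\alpha)-\langle\widehat{R_v}\alpha,\alpha\rangle.\tag{3}$$
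Below, $\int$ denotes the average over unit vectors $v$.

**Lemma 1.** *For $2\le p\le n-2$,*
$$D=n(n+2)\int\langle\widehat{R_v}\,\varepsilon_v\omega,\varepsilon_v\omega\rangle\ \ge0,\tag{4}$$
$$\int U'(\iota_v\omega)=\frac{p-2}{n}\,U,\qquad \int D'(\iota_v\omega)=\frac{(p-1)(n+1)}{n(n+2)}\,D.\tag{5}$$

*Proof.* Recall that $n\int v_iv_j=\delta_{ij}$ and
$$n(n+2)\int v_iv_jv_kv_l=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.$$
With $\beta_{ia}=\iota_a\iota_i\omega=-\beta_{ai}$, we have
$$\langle\widehat{R_v}\iota_v\omega,\iota_v\omega\rangle=\sum E_{iajb}\,v_iv_jv_kv_l\,\langle\beta_{ka},\beta_{lb}\rangle .$$
The first pairing of indices contributes $(p-1)F$ by (1), and the second contributes $4U$. The third contributes $\sum E_{iajb}\langle\beta_{ja},\beta_{ib}\rangle$. Antisymmetrizing in $j,a$ and using the Bianchi identity $E_{iajb}-E_{ijab}=E_{jaib}$ shows that this is $2U$. Hence
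$$n(n+2)\int\langle\widehat{R_v}\iota_v\omega,\iota_v\omega\rangle=(p-1)F+6U.\tag{6}$$

Because $R_vv=0$, the operator $\widehat{R_v}$ commutes with $\varepsilon_v$ and $\iota_v$. Therefore
$$\langle\widehat{R_v}\varepsilon_v\omega,\varepsilon_v\omega\rangle=\langle\widehat{R_v}\omega,\omega\rangle-\langle\widehat{R_v}\iota_v\omega,\iota_v\omega\rangle .$$
Since $n\int R_v=\mathrm{Ric}$, the integral expression in (4) equals $(n+2)F-(p-1)F-6U=D$.

The first identity in (5) follows from (1) and (3). Together with (6), these also give
$$n(n+2)\int F'(\iota_v\omega)=(p-1)(n+1)F-6U.$$
Passing from $(n,p)$ to $(n-1,p-1)$ does not change $c$, so $D'=(c+3)F'-6U'$. The second identity in (5) now follows from $(c+3)+(p-2)(n+2)=(p-1)(n+1)$. ∎

## 3. Three-forms

We need two elementary facts. The first is Berger's inequality in the form given by Ni and Wilking [NW, Corollary 2.2]:
$$6E(x,y,z,w)\le2K(x,y)+2K(z,w)+K(x,z)+K(x,w)+K(y,z)+K(y,w).\tag{7}$$
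To prove it, expand the nonnegative quantity
$$\tfrac12\sum_\pm\bigl[K(x\pm z,\,y\mp w)+K(x\pm w,\,y\pm z)\bigr].$$
The result is the right side of (7) plus $-4E(x,y,z,w)+2E(x,w,y,z)+2E(x,z,w,y)$. By the Bianchi identity, these last terms sum to $-6E(x,y,z,w)$.

The second is the "first cousin principle" of calibrated geometry (see [HL, DH]). Given a three-form $\omega$, choose an orthonormal triple maximizing $\omega(e_1,e_2,e_3)$, and call its span $A$ a *maximal plane*. Rotating one $e_i$ towards $A^\perp$ and differentiating gives
$$\omega(x,y,w)=0\qquad(x,y\in A,\ w\in A^\perp).\tag{8}$$

**Lemma 2.** *If $n=6$ and $p=3$, then $6U\le5F$.*

*Proof.* By (8),
$$\omega\in\Lambda^3A\oplus(A\otimes\Lambda^2A^\perp)\oplus\Lambda^3A^\perp.$$
Identify $\Lambda^2A^\perp$ with $A^\perp$, and take a singular value decomposition of the middle component. This gives orthonormal bases $e_i$ of $A$ and $f_i$ of $A^\perp$ in which $\omega$ is a combination of the wedge products
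$$e_1e_2e_3,\quad e_1f_2f_3,\quad f_1e_2f_3,\quad f_1f_2e_3,\quad f_1f_2f_3.$$
This normal form is classical (see [DH, M]). We use only that each monomial has exactly one factor from each plane $P_i=\operatorname{span}(e_i,f_i)$.

For any form $\eta$, set
$$F_{ij}(\eta)=\sum_{a,b\in P_i}\ \sum_{k\in P_j}E_{akbk}\langle\iota_a\eta,\iota_b\eta\rangle\ \ge0,$$
where the indices run over any orthonormal bases of the indicated planes. Contractions of $\omega$ with vectors from different planes are orthogonal, so $F(\omega)=\sum_{i,j}F_{ij}(\omega)$.

By singular value decomposition, any $\beta\in P_1\wedge P_2$ can be written as $\beta=s\,x\wedge y+t\,z\wedge w$. Here $s,t\ge0$, and $x,z$ and $y,w$ are orthonormal bases of $P_1$ and $P_2$ respectively. Then
$$\begin{aligned}
U(\beta)&=s^2K(x,y)+t^2K(z,w)+2st\,E(x,y,z,w),\\
(F_{12}+F_{21})(\beta)&=2s^2K(x,y)+2t^2K(z,w)+(s^2+t^2)\bigl(K(x,w)+K(y,z)\bigr),\\
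(F_{11}+F_{22})(\beta)&=(s^2+t^2)\bigl(K(x,z)+K(y,w)\bigr).
\end{aligned}$$
Apply (7) to $\sqrt s\,x,\sqrt s\,y,\sqrt t\,z,\sqrt t\,w$, and use $2st\le s^2+t^2$. This gives
$$6U(\beta)\le(5F_{12}+5F_{21}+F_{11}+F_{22})(\beta).\tag{9}$$

Take $\beta=\iota_k\omega$ and sum over a basis of $P_3$. Each monomial of $\omega$ has one factor from $P_3$, so the right side of (9) sums to its value on $\omega$. Add the analogous inequalities for $P_1$ and $P_2$. By (1),
$$6U(\omega)\le5\sum_{i\ne j}F_{ij}(\omega)+2\sum_iF_{ii}(\omega)\le5F(\omega).\qquad∎$$

The next proof is a maximum principle on the Grassmannian. Ni [N] used maximal planes in a different Bochner argument, for holomorphic forms.

**Lemma 3.** *If $n\in\{7,8\}$ and $p=3$, then for every $t>0$,*
$$3Q+2tF+t^{-1}(S|\omega|^2-F)\ge0.$$

*Proof.* Let $\omega$ be an eigenform, with eigenvalue $\lambda$, of the self-adjoint operator
$$H=3q_3+2t\,\widehat{\mathrm{Ric}}+t^{-1}(S-\widehat{\mathrm{Ric}}).$$
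We must show that $\lambda\ge0$. Scale $\omega$ so that its maximum on orthonormal triples is $1$, attained at $\xi=e_1\wedge e_2\wedge e_3$ with span $A$. Then $\lambda=\langle H\xi,\omega\rangle$. Since $\Lambda^2A\cong A$, we may choose the $e_i$ so that the $e_i\wedge e_j$ diagonalize the quadratic form of $\mathcal R$ on $\Lambda^2A$.

Complete the basis, and use indices $i,j\le3<a,b$. Put
$$X=\sum_{i<j}K(e_i,e_j),\quad Y_a=\sum_iK(e_i,e_a),\quad Y=\sum_aY_a,\quad Z=\sum_{a<b}K(e_a,e_b),$$
so that $S=2(X+Y+Z)$. Also put
$$\sigma_{ab}=\omega_{1ab}\,e_2\wedge e_3+\omega_{2ab}\,e_3\wedge e_1+\omega_{3ab}\,e_1\wedge e_2,\qquad M=\sum_{a<b}\langle\mathcal R\sigma_{ab},e_a\wedge e_b\rangle.$$
The operator $\widehat{\mathrm{Ric}}$ changes at most one factor of $\xi$, and $\widehat{\mathcal R}$ changes at most two. By (8), the terms with exactly one changed factor are orthogonal to $\omega$. Thus $\langle\widehat{\mathrm{Ric}}\,\xi,\omega\rangle=2X+Y$ and $\langle\widehat{\mathcal R}\xi,\omega\rangle=X+M$. It follows that
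$$\lambda=4tX+(3+2t+t^{-1})Y+2t^{-1}Z-6M.\tag{10}$$

Maximality gives two bounds. First, $|\sigma_{ab}|\le1$, since this norm is the maximum of $\omega(x,e_a,e_b)$ over unit vectors $x\in A$. Second, $\sum_{a<b}\omega_{iab}^2\le2$ for each $i$. Indeed, $\dim A^\perp\le5$, so the normal form of the two-form $\omega(e_i,\cdot,\cdot)$ on $A^\perp$ has at most two coefficients, each of absolute value at most $1$. By our choice of the $e_i$, the second bound implies
$$\sum_{a<b}\langle\mathcal R\sigma_{ab},\sigma_{ab}\rangle\le2X.$$

Since $\dim A=3$, we can write $\sigma_{ab}=s\,x\wedge y$ with $x,y\in A$ orthonormal and $0\le s\le1$. Apply (7) to $\sqrt{st}\,x,\sqrt{st}\,y,e_a,e_b$ and divide by $t$:
$$6\langle\mathcal R\sigma_{ab},e_a\wedge e_b\rangle\le2t\langle\mathcal R\sigma_{ab},\sigma_{ab}\rangle+2t^{-1}K(e_a,e_b)+Y_a+Y_b.$$
Summing gives $6M\le4tX+2t^{-1}Z+(n-4)Y$. By (10), $\lambda\ge(7-n+2t+t^{-1})Y\ge0$. ∎

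## 4. Proof of (a) and (b)

We have $q_0=0$ and $q_1=\mathrm{Ric}\ge0$, and (2) then covers degrees $n$ and $n-1$. For $2\le p\le n-2$, we claim that
$$Q+\kappa_{n,p}F\ge0.\tag{11}$$
If $c$ is even, this is (4).

Suppose $c$ is odd. For a constant $L>0$, consider the assertion
$$L(p-1)D\ge6(n+2)U\quad\text{for all }E\text{ with }K\ge0\text{ and all }\omega\in\Lambda^p\mathbb R^n.\tag{12}$$
If $p\ge3$ and (12) holds for $(n-1,p-1)$, then it holds for $(n,p)$ with the same $L$. To see this, average the inequality
$$L(p-2)D'(\iota_v\omega)\ge6(n+1)U'(\iota_v\omega),$$
substitute (5), and cancel $(p-2)(n+1)$.

The induction starts from the inequality $6U\le(c+2)F$, which is equivalent to $(c+2)D\ge6U$. We have it in two cases.

* Let $p=2$. Then $n=c+2$ is odd, so $\iota_v\omega=0$ for some unit vector $v$. Applying (4) in $v^\perp$ and then (3) gives $6U\le(c+2)F'\le(c+2)F$. This is (12) with $L=(c+2)(c+4)$.
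* Let $p=c=3$. Lemma 2 gives (12) with $L=20$.

Hence (12) holds with $L=(c+3)^2-1$ for all odd $c\ge3$ and $p\ge2$. It holds with $L=20$ for $c=3$ and $p\ge3$. Substituting $6U=(c+3)F-D$ turns it into
$$3Q+cF=D\ge\delta F,\qquad \delta=\frac{(n+2)(c+3)}{L(p-1)+n+2}.$$
The two values of $L$ give, respectively,
$$\delta=\frac{n+2}{(p-1)(c+3)+1}\qquad\text{and}\qquad\delta=\frac{6(n+2)}{21n-78}.$$
The corresponding numbers $(c-\delta)/3$ are the two odd branches of $\kappa_{n,p}$. This proves (11).

Now let $|\omega|=1$. Applying (11) to $*\omega$ gives
$$Q+\kappa_{n,n-p}(S-F)\ge0.\tag{13}$$
Multiply (11) by $\kappa_{n,n-p}$ and (13) by $\kappa_{n,p}$, and add. This proves (a).

For (b), it suffices by (2) to take $p=3$. If $n=8$, use Lemma 3 with $t=1/\sqrt2$. If $n=7$, Lemma 3 with $t=9/10$ and inequality (13) read
$$3Q+\tfrac95F+\tfrac{10}9(S-F)\ge0,\qquad 23Q+17(S-F)\ge0.$$
Adding $31/765$ times the second to the first gives $\frac{3008}{765}Q+\frac95S\ge0$, that is, $Q\ge-\frac{1377}{3008}S$. ∎

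## 5. Proof of (c) and (d)

### The models attain equality

For $E=E_J$, we have $R_v=3\,Jv\otimes Jv$ and $\mathrm{Ric}=3\operatorname{Id}$. Write $\Omega_J=\theta_1+\dots+\theta_m$, where $n=2m$ and the $\theta_i$ are the area forms of orthogonal complex lines. Then $\Omega_J^k/k!$ is the $k$th elementary symmetric polynomial in the $\theta_i$, and its squared norm is $\binom mk$. So the form $\omega$ in (c) has unit length.

Since $\iota_{Jv}\Omega_J=-v$, we have $\iota_{Jv}(v\wedge\omega)=0$. Hence $D=0$ by (4). As $F=3p$ and $S=3n$, we get $Q=-pc=-\frac{pc}{3n}S$. This proves sharpness and sufficiency in (c).

For (d), the coefficients in (a) are $C_{4,3}=0$ and $C_{5,3}=C_{6,3}=1/3$. Take $E_J$ on a subspace $W$, extended by zero, with $\dim W=2$ if $n=4$ and $\dim W=4$ if $n=5,6$. Then $K\ge0$ and $S>0$. For a unit vector $\zeta\perp W$, the value $Q(\Omega_J\wedge\zeta)$ equals $Q(\Omega_J)$ computed in $W$. This is $0$ in the first case, where $\Omega_J$ has top degree, and $-\frac13S|\Omega_J|^2$ in the second. This proves (d).

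### There are no other equality cases

Suppose that $E\ne0$ and that a unit form $\omega$ attains equality in (c). By (2),
$$p\,D(\omega)+c\,D(*\omega)=3nQ+pcS=0.$$
So the continuous nonnegative integrand in (4) vanishes identically for both $\omega$ and $*\omega$. Diagonalizing $R_v$ shows that $\iota_y\varepsilon_v$ kills both forms whenever $y\in\operatorname{im}R_v\subset v^\perp$. The Hodge star interchanges $\varepsilon$ and $\iota$ up to sign. Thus, for such $y$,
$$v\wedge\iota_y\omega=0,\qquad y\wedge\iota_v\omega=0.\tag{14}$$

**Step 1: an orthogonal decomposition of $V$.** Call a two-plane $P$ *good* if $\omega$ has no component in $P\otimes\Lambda^{p-1}P^\perp$. If $v,y$ is an orthogonal basis of $P$, this is equivalent to (14). For any given nontrivial rotation $g$ of $P$, extended by the identity on $P^\perp$, it is also equivalent to $g\omega=\omega$. Indeed, $g$ fixes the other components of $\omega$, but it fixes no nonzero vector of $P$.

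Let $r_v$ be the reflection in $v^\perp$. Call nonzero vectors $v,w$ equivalent if $r_v\omega=r_w\omega$. When $v,w$ are independent, $r_vr_w$ is a nontrivial rotation of their span. So they are equivalent exactly when their span is good. Consequently the class of $v$, together with $0$, is a linear subspace $W(v)$, and all two-planes in it are good. Distinct classes meet only in $0$. By (14),
$$\operatorname{im}R_v\subset W(v).\tag{15}$$

Every class has dimension at least two. Indeed, $R_v\ne0$ on a dense set of vectors $v$, and each of these lies in a good plane. The good planes form a compact set, so their union is closed and equals $V$.

If $v\ne0$ is orthogonal to a class $W$, then $W(v)\perp W$. To see this, let $h$ be the rotation by $\pi$ in any two-plane of $W$. It fixes $\omega$ and $v$, so it preserves $W(v)$. For $y\in W(v)$, we get $y-hy\in W(v)\cap W=0$. Thus $y$ is orthogonal to that two-plane.

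Starting from any class $W_1$, we therefore obtain an orthogonal decomposition into classes,
$$V=W_1\oplus\dots\oplus W_m,\qquad d_i=\dim W_i\ge2.$$
In an adapted basis, each monomial of $\omega$ contains all or none of the basis vectors of $W_i$. So $\omega$ is a polynomial in the unit volume forms $\theta_i$ of the $W_i$. Since $0<p<n$, we have $m\ge2$.

**Step 2: the form.** Write
$$\omega=\eta_0+\theta_1\wedge\eta_1+\theta_2\wedge\eta_2+\theta_1\wedge\theta_2\wedge\eta_3,$$
where the $\eta_j$ are forms on $(W_1\oplus W_2)^\perp$. Choose unit vectors $v_1\in W_1$ and $v_2\in W_2$. Their span is not good, so $\eta_1,\eta_2$ are not both zero.

Put $v=v_1+v_2$, and choose a nonzero $y\in W(v)$ orthogonal to $v$. By Step 1, $y=y_1+y_2$ with $y_i\in W_i$. Both $y_i$ are nonzero, because $W(v)$ differs from $W_1$ and $W_2$. The pair $v,y$ spans a good plane, so it satisfies (14).

In the equation $y\wedge\iota_v\omega=0$, keep the terms whose degree in $W_1$ is neither $0$ nor $d_1$:
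$$y_2\wedge\iota_{v_1}\theta_1\wedge\eta_1+y_1\wedge\iota_{v_2}\theta_2\wedge\eta_2=0.$$
At least one term is nonzero, so both are. Their bidegrees in $W_1,W_2$ are $(d_1-1,1)$ and $(1,d_2-1)$, which forces $d_1=d_2=2$. The equation also shows that $\eta_1,\eta_2$ are proportional, with
$$|y_2||\eta_1|=|y_1||\eta_2|.$$
Exchanging $v$ and $y$ gives $|y_1||\eta_1|=|y_2||\eta_2|$. Hence $\eta_2=\pm\eta_1$. Orient $W_2$ so that $\eta_2=\eta_1$.

Repeat this for each pair $W_1,W_j$. Then every $W_j$ is a plane, and $\omega$ is invariant under every transposition $\theta_1\leftrightarrow\theta_j$. So $\omega$ is a homogeneous, square-free, symmetric polynomial in the commuting forms $\theta_i$. It is therefore a multiple of $\Omega_J^{p/2}$, where $J$ is defined by $\Omega_J=\sum_i\theta_i$.

**Step 3: the tensor.** Since $W_1$ was arbitrary, every class is a plane. The rotation by $\pi$ in a complex line preserves $\Omega_J$, so every complex line is good. Thus $W(v)=\operatorname{span}(v,Jv)$, and (15) gives $\operatorname{im}R_v\subset\mathbb RJv$. For unit vectors $v,w$, we can therefore write
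$$K(v,w)=f(v)\langle Jv,w\rangle^2.$$
The symmetry of $K$ gives $f(v)=f(w)$ whenever $\langle Jv,w\rangle\ne0$. Any two unit vectors have a common such $w$, so $f$ is a constant $3t$. Since $K$ determines $E$, we have $E=tE_J$, and $t>0$ because $E\neq0$. This completes the proof of the theorem. ∎

**Remark.** The cohomology vanishing in [Z, Theorem 1.2] follows as usual. Let $1\le p\le n-1$, and let $C$ be a coefficient from (a) or (b). On a closed connected Riemannian manifold, write $\mathrm{Rm}=K_{\min}I+E$, where $I$ has constant curvature one. Then
$$q_p(\mathrm{Rm})\ge\bigl(p(n-p)+n(n-1)C\bigr)K_{\min}-C\operatorname{Scal}.$$
If the right side is nonnegative everywhere, the Bochner formula makes all harmonic forms of degrees $p$ and $n-p$ parallel. If it is also positive somewhere, these forms vanish.
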